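\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Hodge numbers for mirrors of del Pezzo surfaces]
{A short computation of Hodge numbers for mirrors of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lunts and Przyjalkowski on
Landau--Ginzburg Hodge numbers of rational elliptic surfaces. The numbers
$h^{p,q}$ are found by integrating the volume form over one torus, and the
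numbers $f^{p,q}$ by applying Serre duality to one bundle of rank two.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry assigns to a Fano manifold $X$ of dimension $n$ a
Landau--Ginzburg model $w\colon Y\to\CC$, from which one should be able to
recover the Hodge diamond of $X$. Katzarkov, Kontsevich, and
Pantev~\cite{KKP17} proposed several ways to do this. Their numbers
$f^{p,q}(Y,w)$ are defined by logarithmic forms, and their numbers
$h^{p,q}(Y,w)$ by the monodromy at infinity. Their conjectures include the
equalities
\begin{equation}\label{eq:conj}
h^{p,q}(Y,w)=f^{p,q}(Y,w)=h^{p,n-q}(X).
\end{equation}
Lunts and Przyjalkowski~\cite{LP18} corrected the indexing of $h^{p,q}(Y,w)$
and proved~\eqref{eq:conj} for the mirrors of del Pezzo surfaces constructed
in~\cite{AKO06}.

Later approaches go through general Hodge-theoretic results.
Shamoto~\cite{Sh18} deduced the first equality in~\eqref{eq:conj} from a
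Hodge--Tate condition on a limit mixed Hodge structure. He checked this
condition for the mirrors of del Pezzo surfaces of degree at least $2$ by
means of the Clemens--Schmid sequence, and he notes that their numbers
$f^{p,q}(Y,w)$ were also computed in Harder's thesis. Harder~\cite{Ha21}
expressed $f^{p,q}(Y,w)$ through the mixed Hodge structure on relative
cohomology, using the degeneration theorem of~\cite{KKP17,ESY17}. Qin and
Zhang~\cite{QZ26} extended Shamoto's criterion using mixed Hodge modules.

In this note we prove the theorem of~\cite{LP18} with no mixed Hodge theory
and no spectral sequences. As in~\cite{LP18}, we compute the two sets of
numbers separately. Two observations make this quick. First, the logarithm of
the monodromy has rank at most two, so it is enough to find one Jordan block
of size three, and Cauchy's integral formula at a node of the fiber at
infinity detects such a block. Second, the bundle of $f$-adapted $1$-forms is
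its own Serre dual and has no sections, so its Euler characteristic determines
its cohomology.

\medskip

Section~\ref{sec:def} contains the definitions and the statement
(Theorem~\ref{thm:main}). The integral is computed in Section~\ref{sec:mon},
and the Betti numbers in Section~\ref{sec:top}. In Section~\ref{sec:numbers}
we find both sets of Hodge numbers. In Section~\ref{sec:end} we conclude and
compare the argument with earlier work.

\medskip

\textbf{Notation and conventions.}
We work over $\CC$ in the analytic topology. Singular homology and cohomology
have complex coefficients. We write $e$ for the topological Euler
characteristic and $\chi$ for the Euler characteristic of a coherent sheaf.

\section{Landau--Ginzburg models and their Hodge numbers}\label{sec:def}

Our setting is that of~\cite[Sections 2.6 and 4]{LP18}. Let
$f\colon Z\to\PP^1$ be a smooth projective rational elliptic surface with a
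section, whose fiber $D=f^{-1}(\infty)$ is a reduced anticanonical divisor of
type $I_d$, $0\le d\le 9$. Thus $D$ is a smooth elliptic curve if $d=0$, a
rational curve with one node if $d=1$, and a wheel of $d$ smooth rational
curves if $d\ge2$. The other singular fibers are arbitrary. The associated
Landau--Ginzburg model is
$$
Y=Z\setminus D,\qquad w=f|_Y\colon Y\to\CC.
$$
We put $t=1/f$, and we let $Y_b=w^{-1}(b)$ be a smooth fiber with $|b|$ large.

\subsection{The numbers $f^{p,q}(Y,w)$}

\begin{definition}
The sheaf of \emph{$f$-adapted logarithmic $q$-forms} is
$$
\Omega^q_f=\{\alpha\in\Omega^q_Z(\log D)\mid
df\wedge\alpha\in\Omega^{q+1}_Z(\log D)\},
$$
and $f^{p,q}(Y,w)=\dim H^p(Z,\Omega^q_f)$.
\end{definition}

\subsection{The numbers $h^{p,q}(Y,w)$}

Moving $b$ once around $\infty$ gives a monodromy operator $T$ on
$H^\bullet(Y,Y_b)$, described in Section~\ref{sec:mon}. We will see that it is
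unipotent. Put $N=\log T$, and let $\gr^{W,m}_\bullet$ be the graded pieces of
the weight filtration of $N$ centered at $m$. A Jordan block of size $k$
contributes one dimension to each of the weights $m-k+1,m-k+3,\dots,m+k-1$.

\begin{definition}\label{def:h}
The model $(Y,w)$ is \emph{of Fano type} if $N^{2-|a|}\ne0$ and $N^{3-|a|}=0$
on each nonzero space $H^{2+a}(Y,Y_b)$. For such a model one sets
$$
h^{p,2-q}(Y,w)=\dim\gr^{W,\,2-|p-q|}_{4-2\max(p,q)}H^{2+p-q}(Y,Y_b).
$$
\end{definition}

The word ``nonzero'' is implicit in~\cite{LP18}: in all the cases treated
there, $H^2(Y,Y_b)$ is the only one of these spaces that does not vanish.

\subsection{Statement of the result}

\begin{theorem}[Lunts--Przyjalkowski]\label{thm:main}
Let $(Y,w)$ be as above.
\begin{enumerate}
\item[(i)] For $1\le d\le9$ the model $(Y,w)$ is of Fano type, and
$f^{p,q}(Y,w)=h^{p,q}(Y,w)$ for all $p,q$.
\item[(ii)] For $1\le d\le9$ one has $f^{p,q}(Y,w)=h^{p,2-q}(X)$ for all $p,q$
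and every del Pezzo surface $X$ of degree $d$. In particular this holds for
the mirror of $(Y,w)$ in the sense of~\cite{AKO06}.
\item[(iii)] For $d=0$ the model $(Y,w)$ is not of Fano type.
\end{enumerate}
\end{theorem}

\section{Monodromy action on relative homology}\label{sec:mon}

The map $w$ is proper, so it is a fiber bundle over the set of its regular
values. Hence the groups $H_k(Y,Y_b)$ form a local system as $b$ varies in
this set. A relative cycle is transported along a path by adding to it the
chain swept out by its boundary. Transport along a small circle around
$\infty$ gives the operator $T$, exactly as in~\cite[Section 3]{LP18}, and the
operator on cohomology is its dual. Up to conjugation, $T$ does not depend on
the circle or on $b$. The exact sequence
\begin{equation}\label{eq:pair}
H_2(Y)\longrightarrow H_2(Y,Y_b)\stackrel{\partial}{\longrightarrow}
H_1(Y_b)\longrightarrow H_1(Y)
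\end{equation}
is $T$-equivariant, with $T$ acting trivially on $H_\bullet(Y)$.

\begin{lemma}\label{lem:torus}
If $d>0$, then there is a $T$-invariant class $\delta\in H_1(Y_b)$ such that
$T\Gamma\ne\Gamma$ for every $\Gamma\in H_2(Y,Y_b)$ with
$\partial\Gamma=\delta$.
\end{lemma}

\begin{proof}
Choose coordinates $x,y$ at a node of $D$ such that $t=xy$, and take
$b=\varepsilon^{-2}$ with $\varepsilon>0$ small. The torus
$\Theta=\{|x|=|y|=\varepsilon\}\subset Y$ is swept out by the circles
$$
\delta_s=\{(\varepsilon e^{i\varphi},\varepsilon e^{i(s-\varphi)})\mid
0\le\varphi\le2\pi\},\qquad 0\le s\le2\pi.
$$
The circle $\delta_s$ lies in the fiber $t=\varepsilon^2e^{is}$, and
$\delta_{2\pi}=\delta_0$. So the class $\delta=[\delta_0]$ is $T$-invariant.
If $\partial\Gamma=\delta$, then $\Gamma$ is represented by a chain with
boundary $\delta_0$, and transport gives $T\Gamma=\Gamma+[\Theta]$ for a
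suitable orientation of $\Theta$.

Since $D$ is anticanonical, there is a nowhere vanishing holomorphic $2$-form
$\sigma$ on $Y$ with simple poles along $D$. It is closed and restricts to
zero on the complex curve $Y_b$. By Stokes' theorem, integration of $\sigma$
is a well-defined linear function on $H_2(Y,Y_b)$. Near the node
$\sigma=u\,\frac{dx}{x}\wedge\frac{dy}{y}$, where $u$ is holomorphic and
invertible, so by Cauchy's formula
$$
\int_\Theta\sigma=\pm(2\pi i)^2u(0,0)\ne0.
$$
Therefore $[\Theta]\ne0$ in $H_2(Y,Y_b)$.
\end{proof}

\section{Topology of the pair $(Y,Y_b)$}\label{sec:top}

Recall that the only nonzero Hodge numbers of a smooth projective rational
surface $S$ are
\begin{equation}\label{eq:rational}
h^{0,0}(S)=h^{2,2}(S)=1,\qquad h^{1,1}(S)=10-K_S^2.
\end{equation}
As $K_Z^2=D^2=0$, we get $H_1(Z)=H_3(Z)=0$, $e(Z)=12$, and
$\chi(\Omega^1_Z)=-10$. The class $[D]=[Y_b]\in H_2(Z)$ is nonzero, because it
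has positive degree on an ample divisor.

\begin{lemma}\label{lem:indep}
The classes of the irreducible components of $D$ are linearly independent in
$H_2(Z)$.
\end{lemma}

\begin{proof}
For $d\le1$ this says that $[D]\ne0$. For $d\ge2$ number the components $D_j$
cyclically, $j\in\ZZ/d$. From $D\cdot D_j=0$ we get $D_j^2=-2$. Intersecting a
relation $\sum a_i[D_i]=0$ with $D_j$ gives $a_{j-1}-2a_j+a_{j+1}=0$. So
$(a_j)$ is a periodic arithmetic progression. It is therefore constant, and it
is zero because $[D]\ne0$.
\end{proof}

\begin{lemma}\label{lem:betti}
One has $H_1(Y)=0$. The space $H_k(Y,Y_b)$ vanishes for $k\ne2$ and has
dimension $12-d$ for $k=2$.
\end{lemma}

\begin{proof}
The curve $D$ is connected, and $H_2(D)\to H_2(Z)$ is injective by
Lemma~\ref{lem:indep}. So the exact sequence of the pair $(Z,D)$ gives
$H_k(Z,D)=0$ for $k=0,1,3$. By the duality $H^k(Y)\cong H_{4-k}(Z,D)$ we get
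$H_k(Y)=0$ for $k=1,3,4$. Similarly, $Y_b$ is connected and
$H_2(Y_b)\to H_2(Y)$ is injective, so the exact sequence of the pair $(Y,Y_b)$
gives $H_k(Y,Y_b)=0$ for $k\ne2$. The remaining dimension is
$e(Z)-e(D)-e(Y_b)=12-d$.
\end{proof}

\section{Hodge numbers for rational elliptic surfaces}\label{sec:numbers}

\subsection{The numbers $h^{p,q}(Y,w)$}

We use the classical fact that the monodromy around a fiber of type $I_d$ acts
on $H_1(Y_b)$, in a suitable basis, by the matrix
$\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$;
see~\cite[Table 1]{Ko63}.

\begin{proposition}\label{prop:h}
The model $(Y,w)$ is of Fano type if and only if $d>0$. In that case the
nonzero numbers $h^{p,q}(Y,w)$ are
$$
h^{0,2}(Y,w)=h^{2,0}(Y,w)=1,\qquad h^{1,1}(Y,w)=10-d.
$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:betti} we only need to consider $V=H_2(Y,Y_b)$, and the map
$\partial\colon V\to H_1(Y_b)\cong\CC^2$ in~\eqref{eq:pair} is surjective. Put
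$U=T-\id$. This operator kills $\ker\partial$, which is the image of $H_2(Y)$,
and $U^2=0$ on $H_1(Y_b)$. Hence on $V$ we have
$$
\rk U\le2,\qquad U^3=0.
$$
In particular $T$ is unipotent, and $N$ on $H^2(Y,Y_b)$ has the same Jordan
type as $U$ on $V$.

If $d=0$, then $U=0$ on $H_1(Y_b)$. So $UV\subset\ker\partial$ and $U^2=0$ on
$V$, and the model is not of Fano type.

If $d>0$, then the kernel and the image of $U$ on $H_1(Y_b)$ coincide. So the
invariant class $\delta$ of Lemma~\ref{lem:torus} equals
$U\partial\Gamma=\partial(U\Gamma)$ for some $\Gamma\in V$. That lemma,
applied to $U\Gamma$, gives $U^2\Gamma\ne0$. Thus the model is of Fano type,
and $U$ has a Jordan block of size $3$. Since $\rk U\le2$, the other blocks
have size $1$, and there are $9-d$ of them. The weights $0$, $2$, $4$
therefore occur with multiplicities $1$, $10-d$, $1$. By
Definition~\ref{def:h} these are $h^{2,0}(Y,w)$, $h^{1,1}(Y,w)$,
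$h^{0,2}(Y,w)$.
\end{proof}

\subsection{The numbers $f^{p,q}(Y,w)$}

\begin{proposition}\label{prop:f}
For $d>0$ the nonzero numbers $f^{p,q}(Y,w)$ are
$$
f^{0,2}(Y,w)=f^{2,0}(Y,w)=1,\qquad f^{1,1}(Y,w)=10-d.
$$
\end{proposition}

\begin{proof}
On $Y$ every holomorphic form is $f$-adapted. Near $D$ put $\theta=dt/t$. At a
point of $D$ choose coordinates in which $t=x$ or $t=xy$, and put $\eta=dy$ or
$\eta=dy/y$ respectively. Then $\theta,\eta$ is a local basis of
$\Omega^1_Z(\log D)$. Since $df=-\theta/t$, the sheaves $\Omega^0_f$,
$\Omega^1_f$, $\Omega^2_f$ have local bases
\begin{equation}\label{eq:bases}
\{t\},\qquad\{\theta,\ t\eta\},\qquad\{\theta\wedge\eta\}.
\end{equation}
Consequently
$$
\Omega^0_f=\cO_Z(-D)\cong\omega_Z,\qquad
\Omega^2_f=\omega_Z(D)\cong\cO_Z,\qquad
\wedge^2\Omega^1_f=\omega_Z.
$$
The first two formulas and~\eqref{eq:rational} give the assertion for $q=0$
and $q=2$. The third shows that
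$\Omega^1_f\cong(\Omega^1_f)^\vee\otimes\omega_Z$, so by Serre duality
$$
h^2(Z,\Omega^1_f)=h^0(Z,\Omega^1_f).
$$

Let $\nu\colon\widetilde D\to D$ be the normalization, so that $\widetilde D$
consists of $d$ copies of $\PP^1$. There are exact sequences
\begin{gather}
0\to\Omega^1_Z\to\Omega^1_Z(\log D)\to\nu_*\cO_{\widetilde D}\to0,
\label{eq:res}\\
0\to\Omega^1_f\to\Omega^1_Z(\log D)\to\cO_D\to0.\label{eq:theta}
\end{gather}
The first is the usual residue sequence. The second is given by the map
$\alpha\mapsto(\theta\wedge\alpha)|_D\in\omega_Z(D)|_D\cong\cO_D$, and it is
exact by~\eqref{eq:bases}.

The connecting map
$\CC^d=H^0(\widetilde D,\cO_{\widetilde D})\to H^1(Z,\Omega^1_Z)=H^2(Z)$
of~\eqref{eq:res} sends the $j$-th basis vector to the class of the cocycle
$d\log(g_k/g_l)$, where the $g_k$ are local equations of the component $D_j$.
This is a nonzero multiple of $c_1(\cO_Z(D_j))$, so the map is injective by
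Lemma~\ref{lem:indep}. As $H^0(Z,\Omega^1_Z)=0$, the sheaf
$\Omega^1_Z(\log D)$ has no nonzero global sections, and neither does its
subsheaf $\Omega^1_f$. Thus $h^0(Z,\Omega^1_f)=h^2(Z,\Omega^1_f)=0$. Finally,
$D$ has arithmetic genus one, so~\eqref{eq:res} and~\eqref{eq:theta} give
\[
-h^1(Z,\Omega^1_f)=\chi(\Omega^1_f)
=\chi(\Omega^1_Z)+\chi(\cO_{\widetilde D})-\chi(\cO_D)=-10+d-0.\qedhere
\]
\end{proof}

\section{End of proof of Theorem~\ref{thm:main} and discussion}\label{sec:end}

Parts (i) and (iii) follow from Propositions~\ref{prop:h} and~\ref{prop:f}. A
del Pezzo surface $X$ of degree $d$ is rational and has $K_X^2=d$.
By~\eqref{eq:rational}, the number $h^{p,2-q}(X)$ equals $1$ for $(p,q)=(0,2)$
and $(2,0)$, equals $10-d$ for $(p,q)=(1,1)$, and vanishes otherwise. Together
with Proposition~\ref{prop:f} this gives (ii). \qed

\begin{remark}
The facts reproved in Section~\ref{sec:top}, the use of Kodaira's matrix, and
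the descriptions of $\Omega^0_f$ and $\Omega^2_f$ are common to our proof and
that of~\cite{LP18}. The two long steps of~\cite{LP18} are the ones we avoid.

For the monodromy, Lunts and Przyjalkowski prove that all invariant classes in
$H_2(Y,Y_b)$ come from $H_2(Y)$, by duality arguments on the mapping torus and
on the manifold that it bounds. Because of the bound $\rk U\le2$, it is enough
to know that the single class $[\Theta]$ is nonzero.

For $\Omega^1_f$, they pass to the subsheaf $\Omega^1_Z(\log D)(-D)$ and find
its cohomology from the degeneration of a logarithmic Hodge-to-de Rham
spectral sequence. They then show that a connecting map is nonzero, by
splitting a diagram of sheaves on a section of $f$. The self-duality of
$\Omega^1_f$ makes all of this unnecessary. In particular, we never use the
section.
\end{remark}

\begin{remark}
Both of our tools are known in other contexts. The torus $\Theta$ and its
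period are used to normalize the volume form in the theory of anticanonical
pairs; see~\cite[Section 3]{Fr15} and~\cite{HK20}. The local
description~\eqref{eq:bases} of $f$-adapted forms goes back
to~\cite{KKP17,ESY17}. Duality for the cohomology of Landau--Ginzburg models
is studied in any dimension in~\cite{Ha21} and~\cite{Sa22}; the latter applies
Serre duality to complexes of $f$-adapted forms. What this note adds is the
observation that these elementary tools suffice for the whole of
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
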